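\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\def\<{\langle}\def\>{\rangle}
\def\inv{^{-1}}
\def\Z{\mathbb Z}
\def\w{\mathfrak w}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{\textbf{The conjugacy problem in virtually compact special groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the conjugacy problem in every virtually compact special group
can be solved in linear time on a multi-tape Turing machine, and that a
conjugating element can be found within the same time. The same holds for
simultaneous conjugacy of lists of any length. The group may have torsion, and
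it need not act geometrically on a CAT(0) cube complex.

\medskip\noindent
\emph{Keywords:} right-angled Artin group, special cube complex, conjugacy
problem, conjugator length, asymptotic cone.
\quad\emph{MSC:} 20F10; 20F36, 20F65.
\end{abstract}

\section{Introduction}

Linear-time solutions to the conjugacy problem are known for word-hyperbolic
groups, by Epstein and Holt~\cite{EH}, and for right-angled Artin groups
(RAAGs), by Liu, Wrathall and Zeger~\cite{LWZ}. Crisp, Godelle and
Wiest~\cite{CGW} extended the second result to the fundamental groups of the
compact special cube complexes of Haglund and Wise~\cite{HW}. Their algorithm
runs on a RAM machine.

The purpose of this paper is to treat all groups which are \emph{virtually}
compact special, this being the form in which specialness is usually
established. We show in Theorem~\ref{T:main} that \emph{in any such group one
can decide whether two finite lists of words are simultaneously conjugate, and
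find a conjugator if they are, in time linear in the total length of the
input.} The algorithm runs on a multi-tape Turing machine. In particular, these
groups have linear conjugator length.

The passage to a finite extension is not a formality: in general it can make the
conjugacy problem unsolvable~\cite{CM}. Nor can one rely on an invariant cubical
structure, since already the Euclidean $(3,3,3)$ triangle group has no geometric
action on a CAT(0) cube complex (see~\cite{Ha}). The closest earlier results are
the following. Crowe~\cite{Cr} solved the conjugacy problem in split extensions
of RAAGs by length-preserving automorphisms, and gave a linear-time solution to
the twisted conjugacy problem for products of inversions. Abbott and
Behrstock~\cite{AB} proved that conjugate elements of infinite order in a
virtually compact special group have \emph{powers} with a conjugator of linear
length; see~\cite{BRS} for a survey of such bounds. Minasyan and
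Zalesskii~\cite{MZ} proved conjugacy separability for the hyperbolic groups in
the class. Lists in hyperbolic groups were treated by Buckley and
Holt~\cite{BH}. In the other direction, compactness cannot simply be dropped, as
some finitely presented subgroups of RAAGs have unsolvable conjugacy
problem~\cite{Br}.

The paper is organised as follows. In the second section we extend the algorithm
of~\cite{CGW} from words to lists. In the third section we show that a finite
subgroup can be conjugated into a fixed ball in linear time. This is the main
step, and it rests on a fixed point theorem in the asymptotic cone. In the
fourth section we reduce the general problem to these two cases.

\section{Conjugacy of lists in RAAGs is linear-time}

All groups and generating sets are fixed, and \emph{linear time} refers to a
deterministic multi-tape Turing machine. We write $|g|$ for word length, and
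$R^{(j)}$ for the subgroup generated by the $j$th powers in a group $R$.

We describe algorithms which search for a conjugator only on inputs for which
one exists, and we let them \emph{guess} a bounded amount of information. This
is harmless: one tries all guesses, stops each attempt when it exceeds the time
bound, and checks every output by means of the word problem.

\subsection{Words, walls and bridges}\label{SS:words}

Let $A$ be a RAAG with standard generating set $V$, and let $N=\#V$. For
$\Lambda\subset V$ put $A_\Lambda=\<\Lambda\>$. Two subsets of $V$ are
\emph{orthogonal} if they are disjoint and commute elementwise, and
$\Lambda^\perp$ is the largest set orthogonal to $\Lambda$.

We recall some results of Servatius~\cite{Se}. Every $a\in A$ can be written as
a reduced word $ycy\inv$ with $c$ cyclically reduced, and then $yc^jy\inv$ is
reduced for all $j\ne0$. The set of generators occurring in $c$ is the
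\emph{support} of $a$. An element $a\ne1$ is \emph{non-split} if its support is
not the union of two non-empty orthogonal sets. We have
$c=r_1^{p_1}\cdots r_l^{p_l}$ with $p_i>0$, where the $r_i$ are cyclically
reduced, non-split and not proper powers, and have pairwise orthogonal supports.
Moreover
\[
C_A(c)=\<r_1\>\times\cdots\times\<r_l\>\times A_{(\supp c)^\perp}.
\]
We have $|a^j|\ge|a|$ for $j\neq0$. Roots are unique, no non-trivial element is
conjugate to its inverse, and abelian subgroups are finitely generated.

By~\cite[Section 2]{CGW}, the following can be done in linear time: reducing a
word, computing $y$, $c$ and the $r_i$, and deciding whether two words are
conjugate. A conjugator is obtained by recording the letters which are cycled.
These algorithms are stated for a RAM machine, but they use only two kinds of
operation. The first is reading and writing at the two ends of $N$ stacks, which
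a multi-tape machine can simulate without loss of time~\cite{FMR}. The second is
pattern matching, which is linear-time on such a machine by~\cite{GS}. For fixed
$m$, the $m$th root of $ycy\inv$, if it exists, can also be found in linear
time: for each generator, keep the first $m$th part of its occurrences in $c$.

The Cayley graph of $A$ is a median graph; we denote its metric by $d$ and its
intervals by $[a,b]$. Each wall (hyperplane) is labelled by a generator, and
crossing walls have orthogonal labels. The walls labelled $v$ are the edges of a
tree $T_v$, and there is an equivariant projection $\pi_v\colon A\to T_v$. The
distance $d_v(a,b)$ from $\pi_va$ to $\pi_vb$ is the number $|a\inv b|_v$ of
letters $v^{\pm1}$ in a reduced word for $a\inv b$, so $d=\sum_vd_v$. An element
is hyperbolic on $T_v$ if $v$ is in its support, and otherwise it fixes a vertex.

The letters of a reduced word are partially ordered by the nesting of the
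corresponding walls. This order is generated by the pairs of letters whose
generators are equal or do not commute, and its linear extensions are the
equivalent reduced words. If $r$ is cyclically reduced and non-split, then
\begin{equation}\label{E:order}
\text{each letter of $r^j$ precedes all letters which are $N$ or more copies of $r$ later.}
\end{equation}
Cosets of $A_\Lambda$ are convex. If $a$ and $b$ are words in orthogonal sets of
generators, then
\begin{equation}\label{E:product}
xab\in[xa,xb]\qquad\text{and}\qquad xa,\,xb\in[x,xab].
\end{equation}

Let $J$ be an oriented segment of $T_v$, with first edge $\w$ and last edge
$\w'\ne\w$. A \emph{bridge} for $J$ (compare~\cite{CFI}) is a geodesic in $A$
which crosses first $\w$, then exactly the walls separating $\w$ from $\w'$, and
finally $\w'$. Let $\Lambda(J)$ be the set of labels of all these walls. Note
that $J'\subset J$ implies $\Lambda(J')\subset\Lambda(J)$.

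\begin{lemma}\label{L:bridge}
(i) If $J$ is a subsegment of the segment from $\pi_va$ to $\pi_vb$, then
$[a,b]$ contains a bridge for $J$.

(ii) The initial vertices of all bridges for $J$ lie in one coset
$xA_{\Lambda(J)^\perp}$. Hence any element fixing $J$ pointwise lies in
$xA_{\Lambda(J)^\perp}x\inv$.
\end{lemma}

\begin{proof}
(i) The walls between $\w$ and $\w'$ form an interval in the partial order, so
they are consecutive in some linear extension.

(ii) A wall separating the initial vertices of two bridges is crossed by neither
bridge, so it also separates their terminal vertices. It therefore crosses $\w$
and $\w'$, and hence every wall separating them. Its label thus lies in
$\Lambda(J)^\perp$. An element fixing $J$ permutes the bridges.
\end{proof}

\begin{lemma}\label{L:overlap}
There is an integer $N_0=N_0(N)$ with the following property. Let $r$ be
cyclically reduced and non-split, let $v\in\supp r$, and let $\alpha$ be the axis
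of $r$ in $T_v$. If $\alpha$ and $s\alpha$ share a segment of length
$N_0|r|_v$, then $s$ commutes with $r$.
\end{lemma}

\begin{proof}
For one choice of sign, $k=srs\inv r^{\pm1}$ fixes a segment $J\subset\alpha$ of
length $(N_0-1)|r|_v$. Put $\Lambda=\supp r$. If $N_0$ is large, then
$\Lambda(J)=\Lambda$ by~\eqref{E:order}. As $J$ has a bridge in $A_\Lambda$, we
get $k\in A_{\Lambda^\perp}$. The retraction $A\to A_{\Lambda^\perp}$ kills $r$,
and hence $k$. So $k=1$, and $srs\inv=r$ because $r$ is not conjugate to $r\inv$.
\end{proof}

\subsection{Calculating the centralizer of a list}

\begin{defn}
A \emph{frame} $(x;r_1,\dots,r_l;\Lambda)$ consists of an element $x\in A$,
cyclically reduced non-split elements $r_i$ which are not proper powers, and a
set $\Lambda\subset V$, such that $\Lambda$ and the supports of the $r_i$ are
pairwise orthogonal. We write $R=\<r_1,\dots,r_l\>$, abbreviate the frame to
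$(x;R;\Lambda)$, and call it a frame for the subgroup
$x(R\times A_\Lambda)x\inv$.
\end{defn}

\begin{prop}\label{P:lists}
Fix $k$. Given conjugate lists $(u_1,\dots,u_k)$ and $(u'_1,\dots,u'_k)$ in $A$,
one can compute in linear time an element $s$ with $su_is\inv=u_i'$ for all $i$,
and a frame for $C_A(u_1,\dots,u_k)$. If the $u_i$ preserve a convex set $X$
containing $1$, then this frame satisfies $xR\subset X$.
\end{prop}

\begin{proof}
We start with $s=x=1$, $R=1$, $\Lambda=V$, and add one entry at a time. Let $n$
be the length of the input, and suppose that $s$ and $(x;R;\Lambda)$ are correct
for the entries before the $i$th. Put $u=x\inv u_ix$ and
$u'=(sx)\inv u_i'(sx)$. Some $a\in R\times A_\Lambda$ satisfies $aua\inv=u'$. We
must find such an $a$, and the centralizer of $u$ in $R\times A_\Lambda$; we
then replace $s$ by $sxax\inv$.

\emph{The factor $R$.} Let $r$ be one of the generators of $R$ which does not
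commute with $u$, and let $e$ be its exponent in $a$. Let $v$ be the most
frequent generator in $r$, so that $|r|\le N|r|_v$, and let $\alpha$ be the axis
of $r$ in $T_v$. The other generators of $R\times A_\Lambda$ fix $\alpha$
pointwise, so $a$ acts on $\alpha$ like $r^e$. By Lemma~\ref{L:overlap}, the
forward end of $u\alpha$ projects to a vertex $p(u)$ of $\alpha$, and we have
$p(u')=r^ep(u)$.

The same lemma shows that $p(u)$ is the projection of $\pi_vz$, where $z=ur^j$
and $j=\lceil|u|/|r|_v\rceil+N_0$. Its position on $\alpha$ is therefore
$\frac12\big(d_v(r^{-j'},z)-d_v(r^{j'},z)\big)$, where
$j'=\lceil|z|/|r|_v\rceil$. All these words have length $O(n)$, so we can
compute $r^e$ in linear time. After conjugating $u'$ by these powers, we may
take $a\in A_\Lambda$. Applied with $u'=u$, the argument shows that the
centralizer of $u$ in $R\times A_\Lambda$ is $R_0\times C_{A_\Lambda}(u)$, where
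$R_0$ is generated by those $r_j$ which commute with $u$.

\emph{The factor $A_\Lambda$.} Let $A'$ be the RAAG obtained by adding a
generator $\xi$ which commutes exactly with $\Lambda$. Then $a$ conjugates
$u\xi$ to $u'\xi$. Write $u\xi=ycy\inv$ as above. The letters of $y\inv$ can be
moved past $\xi$, so $y\in A_\Lambda$. Let $c_0$ be the non-split factor of $c$
containing $\xi$. Then
\[
C_{A'}(u\xi)=y\big(\<c_0\>\times R'\times A_{\Lambda'}\big)y\inv,
\]
where $R'\times A_{\Lambda'}\le A_\Lambda$, since its generators are orthogonal
to $\xi$. The elements with exponent sum $0$ in $\xi$ thus form the subgroup
$y(R'\times A_{\Lambda'})y\inv=C_{A_\Lambda}(u)$. Our new frame is
$(xy;R_0\times R';\Lambda')$.

Next compute some $s_0\in A'$ conjugating $u\xi$ to $u'\xi$, and let $j$ be its
exponent sum in $\xi$. Then $a'=s_0yc_0^{-j}y\inv$ lies in $aC_{A_\Lambda}(u)$,
so it can serve as $a$. In the product $(a'y)c_0^j=s_0y$, only a prefix of
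$c_0^j$ not containing $\xi$ can cancel. By~\eqref{E:order}, this prefix lies in
a bounded number of copies of $c_0$. Hence $|c_0^j|=O(n)$, and $a'$ can be
written down in linear time.

Finally, suppose that $xR\subset X$. Since $y$ is a prefix of $u$, we have
$xy\in[x,u_ix]\subset X$. The element $y\inv uy$ is the product of positive
powers of the generators of $R'$ with a word in letters orthogonal to them. So
$xyR'$ lies in the convex hull of the orbit $\<u_i\>xy$, and hence in $X$.
By~\eqref{E:product} we get $xy(R_0\times R')\subset X$.
\end{proof}

\subsection{Convex subgroups}

We call $H\le A$ \emph{convex} if it preserves a convex set $X\subset A$ which
contains $1$ and consists of a finite number $\kappa$ of orbits. These are the
subgroups studied in~\cite{CGW}. By~\cite{HW}, a group is virtually compact
special if and only if it has a finite index subgroup isomorphic to a convex
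subgroup of a RAAG.

Fix a set $X_0\ni1$ of orbit representatives. A reduced word for $x\in X$ traces
a path in $X$. By following it in the finite graph $H\backslash X$ we can write
$x=\theta(x)x_0$ in linear time, where $x_0\in X_0$ and $\theta(x)$ is a word in
the generators of $H$. In the same way we can test membership in $H$. Put
$P(y,\Lambda)=H\cap yA_\Lambda y\inv$. The following facts are standard;
compare~\cite{Fi}.

\begin{lemma}\label{L:convex}
(i) For $x\in X$, the group $P(x,\Lambda)$ has at most $\kappa$ orbits in
$X\cap xA_\Lambda$. Each orbit comes within $\kappa$ of each vertex of this set.

(ii) For any $y\in A$, the group $y\inv P(y,\Lambda)y$ is convex, and
$P(y,\Lambda)\times P(y,\Lambda^\perp)$ has finite index in
$P(y,\Lambda\cup\Lambda^\perp)$.

(iii) If $x\<r\>\subset X$, then $xr^{\kappa!}x\inv\in H$.

(iv) Let $(x;R;\Lambda)$ be a frame with $xR\subset X$, and let $j>0$ be a
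multiple of $\kappa!$. Every vertex of $X\cap x(R\times A_\Lambda)$ has the form
$hp\cdot xr_1^{e_1}\cdots r_l^{e_l}w$, with $h\in xR^{(j)}x\inv\le H$,
$p\in P(x,\Lambda)$, $0\le e_i<j$, $w\in A_\Lambda$ and $|w|\le\kappa$.
\end{lemma}

\begin{proof}
(i) An element of $H$ taking one vertex of $xA_\Lambda$ to another lies in
$P(x,\Lambda)$, and $X\cap xA_\Lambda$ is connected.

(ii) Replace $X$ by the set of all $a$ such that $\pi_va$ is within $|y|$ of
$\pi_vX$ for every $v$. This set is convex and $H$-invariant, contains $y$, and
lies within $N|y|$ of $X$. So we may assume that $y\in X$. By~\eqref{E:product},
$X\cap yA_{\Lambda\cup\Lambda^\perp}$ is the product of $X\cap yA_\Lambda$ and
$X\cap yA_{\Lambda^\perp}$. Both claims now follow from (i).

(iii) Two of the vertices $x,xr,\dots,xr^\kappa$ lie in the same orbit.

(iv) If $xrw'\in X$ with $r\in R$ and $w'\in A_\Lambda$, then $xw'\in X$
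by~\eqref{E:product}. So $xw'=pxw$ by (i). Now reduce the exponents of $r$
using (iii).
\end{proof}

\begin{prop}\label{P:H}
Fix $k$. Given two lists of $k$ elements of $H$ which are conjugate in $H$, one
can find a conjugator in $H$ in linear time.
\end{prop}

\begin{proof}
Compute $s$ and $(x;R;\Lambda)$ by Proposition~\ref{P:lists}. If $a\in H$ is a
conjugator, then $ax\in sx(R\times A_\Lambda)$ and $axR\subset X$. Hence
$sxwR\subset X$ for some $w\in A_\Lambda$. Compute the shortest element $x'$ of
$sxA_\Lambda$, by deleting the largest suffix of $sx$ lying in $A_\Lambda$. Then
$x'\in[1,sxw]\subset X$, and $x'R\subset X$ by~\eqref{E:product}.
Lemma~\ref{L:convex}(iv), applied to the frame $(x';R;\Lambda)$ and the vertex
$ax$, shows that $H$ contains an element $x'r_1^{e_1}\cdots r_l^{e_l}w'x\inv$
with bounded $e_i$ and bounded $w'\in A_\Lambda$. We guess it. It differs from
$s$ by an element of the centralizer, so it is a conjugator.
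\end{proof}

\section{Finite subgroups can be shortened in linear time}

{\bf General Notation and Conventions for the rest of the paper}
\begin{itemize}
\item We fix a virtually compact special group $G$, a normal subgroup $H$ of
finite index which is convex in a RAAG $A$, and $X$, $X_0$, $\kappa$, $\theta$
as above.
\item We fix a transversal of $H$ in $G$. Any word in the generators of $G$ can
be rewritten in linear time as an element of $H$, given by a reduced word in
$A$, times an element of the transversal. We call the first factor the
\emph{$H$-part}. In particular, the word problem in $G$ is linear-time.
\end{itemize}

The aim of this section is the following result.

\begin{thm}\label{T:finite}
For every finite group $F$ there are a finite set $\Omega$ of homomorphisms
$F\to G$ and a linear-time algorithm which, given words defining a homomorphism
$\rho\colon F\to G$, outputs $a\in G$ such that $a\inv\rho a\in\Omega$.
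\end{thm}

If $G$ acted on $X$, one would take for $a$ the median of an orbit. In general
this fails.

\begin{exam}
Let $\Z/3$ act on $\Z^2$ by $(i,j)\mapsto(-j,i-j)$. The orbit of $(2n,n)$
consists of $(2n,n)$, $(-n,n)$ and $(-n,-2n)$. Its median is $(-n,n)$, which is
again a point of the orbit, so no progress has been made. The fixed point is the
\emph{mean} of the orbit.
\end{exam}

We shall see that, on a large scale, nothing worse can happen. The orbit of a
suitable median always lies in a flat, and in this flat one can take the mean.

\subsection{The asymptotic cone}

Fix a non-principal ultrafilter and a sequence $\lambda_n\to\infty$. Limits,
estimates and equalities involving $n$ are understood along the ultrafilter. Let
$M$ and $M_v$ be the ultralimits of $X$ and $T_v$, based at $1$ and $\pi_v1$,
with distances divided by $\lambda_n$. Then $M$ is a complete geodesic space and
each $M_v$ is a real tree. The maps $\pi_v$ embed $M$ isometrically in
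$\prod_vM_v$, with the sum metric, and $M$ is closed under the coordinatewise
median $\mu$. (This picture is also used in~\cite{Fi}.) A subset of $M$ is
\emph{convex} if it contains all geodesics between its points. Equivalently, it
contains $\mu(p,p',q)$ whenever it contains $p$ and $p'$. The projections of a
convex set are subtrees.

Let $\widehat G$ be the group of sequences $(g_n)$ in $G$ with
$|g_n|=O(\lambda_n)$, and define its normal subgroup $\widehat H$ in the same
way. The inclusions of $H$ in $X$ and in $G$ are quasi-isometries, so
$\widehat G$ acts on $M$ by homeomorphisms. The subgroup $\widehat H$ acts by
isometries on $M$ and on each $M_v$, and the $\pi_v$ are
$\widehat H$-equivariant. For $s\in\widehat H$ let $\Fix(s)$ be its fixed set in
$M$. The inequality $|a^j|\ge|a|$ gives $\Fix(s^j)=\Fix(s)$ for integers $j\ne0$.

\begin{lemma}\label{L:coneconvex}
(i) If $W\subset M$ is convex and $\pi_vp\in\pi_vW$ for all $v$, then $p\in W$.
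If $W$ is also closed, it is enough that each $\pi_vp$ lie in the closure of
$\pi_vW$.

(ii) For $s\in\widehat H$, the set $\Fix(s)$ is closed and convex.

(iii) If $U\subset M$ is open and $s\in\widehat H$ fixes its frontier
$\partial U$ pointwise, then $(M\setminus U)\cup\Fix(s)$ is closed and convex.
\end{lemma}

\begin{proof}
(i) Choose $q_1,\dots,q_N\in W$ such that $q_i$ has the same, or nearly the
same, $i$th coordinate as $p$. Put $z_1=q_1$ and $z_{i+1}=\mu(z_i,q_{i+1},p)$.
Then $z_N$ lies in $W$ and agrees, or nearly agrees, with $p$ in all coordinates.

(ii) An isometry of a tree which fixes two points fixes the arc between them.

(iii) The set is clearly closed. Consider a geodesic with endpoints in it, and a
maximal open subarc outside it. The endpoints of this subarc lie in $\Fix(s)$ or
in $\partial U\subset\Fix(s)$. This contradicts (ii).
\end{proof}

Elements of $\widehat G$ need not preserve convexity. However, they do preserve
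the hypothesis of~(iii), and this is what we shall exploit.

Call $t\in\widehat H$ \emph{short} if $t_n=x_ncx_n\inv$, where
$|x_n|=O(\lambda_n)$ and $c\in A$ is cyclically reduced, non-split and
independent of $n$. Put $\supp t=\supp c$. The \emph{large powers} of $t$ are
the elements $(t_n^{p_n})$ with $p_n=O(\lambda_n)$. If $v\in\supp t$, then the
fixed set of $t$ in $M_v$ is a line $L_v(t)$, the limit of the axes of the
$t_n$. Everything in $\widehat H$ that commutes with $t$ acts on this line by a
translation, and the large powers of $t$ realise all translations. If
$v\notin\supp t$, then the large powers fix every point of $M_v$ fixed by $t$.

\begin{lemma}\label{L:short}
Let $t$ be short and let $v\in\supp t$.

(i) If $s\in\widehat H$ fixes a non-degenerate arc of $L_v(t)$, then $s$
commutes with $t$.

(ii) Two points of $\Fix(t)$ with the same $v$-coordinate have the same
$u$-coordinate for all $u\in\supp t$.

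(iii) If a short element $t'$ commutes with $t$, then either their supports are
orthogonal, or they have the same support and the same fixed set.
\end{lemma}

\begin{proof}
(i) The axis of $t_n$ and its image under $s_n$ share a segment whose length
tends to infinity, so Lemma~\ref{L:overlap} applies.

(ii) Write $C_A(c)=\<r\>\times A_{\Lambda^\perp}$, where $\Lambda=\supp c$. If
$t$ fixes $\lim p_n$, then $|p_n\inv t_np_n|=o(\lambda_n)$. Cyclic reduction
moves $p_n$ by $o(\lambda_n)$, and $c$ has only finitely many cyclically reduced
conjugates. So $p_n$ is within $o(\lambda_n)$ of $x_nC_A(c)$. Now observe that
$d_u(x_nr^iw,x_nr^jw')=|i-j|\,|r|_u$ for all $u\in\Lambda$ and
$w,w'\in A_{\Lambda^\perp}$.

(iii) Being non-split, $x_n\inv t'_nx_n$ lies in $A_{\Lambda^\perp}$ or in
$\<r\>$. In the second case $t$ and $t'$ have a common non-trivial power.
\end{proof}

\subsection{Halfspaces whose frontier is fixed}

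A \emph{halfspace} is the preimage in $M$ of a component of
$M_v\setminus\{\tau\}$, for some $v\in V$ and $\tau\in M_v$. It is an open set.

\begin{lemma}\label{L:frontier}
Let $p,p'\in M$, and let $I$ be a non-degenerate subarc of $[\pi_vp,\pi_vp']$.
There are an interior point $\tau$ of $I$ and a short element $t$ with
$v\in\supp t$ such that $t$ fixes $\partial U$ pointwise, where $U$ is the
halfspace at $\tau$ containing $p'$.
\end{lemma}

\begin{proof}
Consider the sequences of segments $J_n\subset[\pi_vp_n,\pi_vp'_n]$ whose limit
$J$ is a non-degenerate subarc of $I$. Choose one for which
$\Lambda=\Lambda(J_n)$ is minimal. Then $\Lambda(J'_n)=\Lambda$ for all
subsegments $J_n'\subset J_n$ with non-degenerate limit. Let
$\beta_n\subset[p_n,p_n']$ be a bridge for $J_n$, and let $\beta$ be the limit
geodesic in $M$, parametrised by length. Let $\tau$ be the midpoint of $J$, and
let $q=\beta(s)$ be the last point of $\beta$ projecting to $\tau$. Write
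$q=\lim q_n$ with $q_n\in\beta_n$. Note that $\beta_n\subset X\cap q_nA_\Lambda$.

We first construct $t$. The path $\beta_n$ has length $O(\lambda_n)$, and a
definite proportion of its edges are labelled $v$. So some subpath of bounded
length contains $2\kappa+1$ such edges. Two of them, oriented along $\beta_n$,
lie in the same $H$-orbit. The element taking one to the other lies in
$P(q_n,\Lambda)$, is hyperbolic on $T_v$, and moves a vertex of $\beta_n$ a
bounded distance. By Lemma~\ref{L:convex}(i), one of its conjugates in
$P(q_n,\Lambda)$ moves $q_n$ a bounded distance. This conjugate is
$q_ngq_n\inv$, for an element $g\in A_\Lambda$ which is independent of $n$ and
has $v$ in its support. Write $g=ycy\inv$, and let $r$ be the root of the
non-split factor of $c$ containing $v$. The set $q_ny\<r\>$ lies in the convex
hull of $q_n\<g\>\subset X$. By Lemma~\ref{L:convex}(iii),
\[
t_n=q_nyr^{\kappa!}y\inv q_n\inv
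\]
defines a short element $t$. It fixes $q$, and $q_n\inv t_nq_n\in A_\Lambda$.

Now let $z\in\partial U$, so that $\pi_vz=\tau$. Given $\varepsilon>0$, choose
$z'\in U$ with $d(z,z')<\varepsilon$. The arc $[\tau,\pi_vz']$ begins with a
non-degenerate subarc of $J$. By the choice of $s$, there are
$s<s_1<s_2<s+\varepsilon$ such that $\pi_v\beta(s_1)$ and $\pi_v\beta(s_2)$ are
distinct interior points of this subarc. Let $\beta_n'$ be a subpath of
$\beta_n$ converging to $\beta|_{[s_1,s_2]}$, and put $J_n'=\pi_v\beta_n'$. Then
$\Lambda(J_n')=\Lambda$.

By Lemma~\ref{L:bridge}, there is a bridge for $J'_n$ in $[z_n,z'_n]$, and
another in the interval between the endpoints of $\beta'_n$. Their initial
vertices $z''_n$ and $q'_n$ satisfy $z_n''\in q_n'A_{\Lambda^\perp}$. Since
$q_n'\in q_nA_\Lambda$, the element ${q_n'}\inv t_nq_n'$ lies in $A_\Lambda$, and
so commutes with $A_{\Lambda^\perp}$. Hence $t_n$ moves $z''_n$ and $q'_n$ by the
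same distance. In the limit,
\[
d(z'',tz'')=d(q',tq')\le2d(q,q')\le2\varepsilon .
\]
As $d(z,z'')<\varepsilon$, we get $d(z,tz)\le4\varepsilon$. Thus $t$ fixes $z$.
\end{proof}

\subsection{A fixed point theorem}

\begin{thm}\label{T:fixed}
Let a finite group $F$ act on $M$ through a homomorphism $F\to\widehat G$. Then
every non-empty $F$-invariant convex set $W\subset M$ contains a fixed point
of~$F$.
\end{thm}

Let $\Theta$ be the Cayley graph of $F$, with all elements of $F$ as generators.
Choose a continuous equivariant map $\sigma\colon\Theta\to W$. Let $\nu$ be the
image under $\sigma$ of the normalised length measure; it is $F$-invariant. We
first construct a median of $\nu$, using the majority rule for median
graphs~\cite{BB}. We say that a halfspace is \emph{remote} from $y$ if the
closure of the corresponding component of $M_v\setminus\{\tau\}$ does not
contain $\pi_vy$.

\begin{lemma}\label{L:majority}
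There is a point $y\in W$ such that every halfspace remote from $y$ has measure
less than $\frac12$, and every closed convex set of measure greater than
$\frac12$ contains $y$.
\end{lemma}

\begin{proof}
Given finitely many vertices of $X$, counted with multiplicity, take a vertex
minimising the sum of the distances to them. A side of a wall which does not
contain the minimiser contains at most half of them, since otherwise a step
towards that side would decrease the sum. Passing to the ultralimit, any finite
family of points of $M$ has a \emph{median}: a point from which no halfspace
containing more than half of the family is remote.

Apply this to the images of finer and finer equally spaced samples of $\Theta$.
The $v$-coordinates of the medians lie in the compact tree
$\pi_v\sigma(\Theta)$. So a subsequence of the medians converges to a point
$y\in M$, and $y\in W$ by Lemma~\ref{L:coneconvex}(i). Since halfspaces are open,
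each one which is remote from $y$ has measure at most $\frac12$. By
Lemma~\ref{L:coneconvex}(i), a closed convex set not containing $y$ lies in such
a halfspace. This proves the second assertion.

For the first, let $U$ be a remote halfspace at $\tau$ which meets
$\sigma(\Theta)$. Let $U'\supset U$ be the halfspace at the midpoint $\tau'$ of
$[\pi_vy,\tau]$. It is also remote from $y$. As $\Theta$ is connected, a
non-empty open subset of $\Theta$ is mapped by $\pi_v\sigma$ into the component
of $M_v\setminus\{\tau,\tau'\}$ lying between $\tau'$ and $\tau$. Hence
$\nu(U)<\nu(U')\le\frac12$.
\end{proof}

\begin{lemma}\label{L:flat}
For each $f\in F$ there is a finite set $\mathcal T_f$ of commuting short
elements such that

(i) each $t\in\mathcal T_f$ fixes $y$ and $fy$, and the coordinates $\pi_vy$ and
$\pi_vfy$ differ for some $v\in\supp t$;

(ii) $fy=z_fy$, where $z_f$ is a product of large powers of elements of
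$\mathcal T_f$.
\end{lemma}

\begin{proof}
Put $y'=fy$, and let $\gamma$ be a geodesic from $y$ to $y'$. Let $V'$ be the set
of those $v$ with $\pi_vy\ne\pi_vy'$. For $v\in V'$, Lemma~\ref{L:frontier}
provides triples $(\tau,U,t)$ with $y'\in U$ and with $\tau$ arbitrarily close
to $\pi_vy$. Each such $U$ is remote from $y$, so $\nu(U)<\frac12$. The element
$f\inv tf\in\widehat H$ fixes the frontier of $f\inv U$. By
Lemma~\ref{L:coneconvex}(iii), the set
\[
f\inv\big((M\setminus U)\cup\Fix(t)\big)=(M\setminus f\inv U)\cup\Fix(f\inv tf)
\]
is closed and convex. Its measure exceeds $\frac12$, so it contains $y$. Since
$fy\in U$, it follows that $t$ fixes $y'$.

The last point of $\gamma$ outside $U$ lies in $\partial U$. So $t$ fixes
$\gamma$ from this point on, and $[\tau,\pi_vy']\subset L_v(t)$. By
Lemma~\ref{L:short}(i) and (iii), the elements $t$ obtained for different $\tau$
commute and have the same fixed set. Call one of them $t_v$. Letting $\tau$ tend
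to $\pi_vy$, we see that $t_v$ fixes the terminal subpath $\gamma_v$ of $\gamma$
which starts at the last point projecting to $\pi_vy$.

Let $u,v\in V'$, and say $\gamma_u\subset\gamma_v$. Then $t_v$ fixes the
non-degenerate arc $\pi_u\gamma_u$ of $L_u(t_u)$, so it commutes with $t_u$. Thus
all the $t_v$ commute. Each $t_u$ acts on each line $L_v(t_v)$ by a translation
which fixes $\pi_vy'$, and hence also $\pi_vy$. The coordinates of $y$ and $y'$
outside $V'$ agree, so $t_u$ fixes $y$.

Let $\mathcal T_f$ contain one $t_v$ for each support which occurs. These
supports are pairwise orthogonal and cover $V'$. For each $t_v\in\mathcal T_f$,
choose a large power which takes $\pi_vy$ to $\pi_vy'$. By
Lemma~\ref{L:short}(ii), it takes $\pi_uy$ to $\pi_uy'$ for all $u\in\supp t_v$.
It does not change the other coordinates of any point of $\Fix(t_v)$. The product
of these large powers therefore takes $y$ to $y'$.
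\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
Let $\mathcal T$ be the union of the sets $\mathcal T_f$. We claim that each
$t\in\mathcal T_f$ fixes $f'y$ for all $f'\in F$. Take $v$ as in
Lemma~\ref{L:flat}(i). The non-degenerate arc $[\pi_vy,\pi_vfy]\subset L_v(t)$ is
covered by $[\pi_vy,\pi_vf'y]$ and $[\pi_vfy,\pi_vf'y]$. So one of these two
arcs shares a non-degenerate arc with $L_v(t)$. If it is the first, then by
Lemma~\ref{L:short}(i) all elements of $\mathcal T_{f'}$ commute with $t$, and so
$t$ fixes $z_{f'}y=f'y$. If it is the second, we use in the same way the elements
of $f\mathcal T_{f\inv f'}f\inv$, which fix $fy$ and $f'y$. They commute with
$t$, so $t$ fixes $(fz_{f\inv f'}f\inv)fy=f'y$. This proves the claim.

Consequently every $F$-conjugate of an element of $\mathcal T$ fixes the orbit
$Fy$ pointwise. By Lemma~\ref{L:short}(i) it commutes with all of $\mathcal T$.
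The $F$-conjugates of the large powers of elements of $\mathcal T$ therefore
generate an abelian group $Z\le\widehat H$, which is normalised by $F$. The orbit
$Zy$ is $F$-invariant, so $F$ also normalises the stabiliser $Z_y$. The quotient
$Z/Z_y$ is torsion-free, because $\Fix(s^j)=\Fix(s)$.

Let $m=\#F$. Changing exponents by bounded amounts does not change $z_fy$. So we
may assume that $z_f=w_f^m$, where $w_f$ is a product of large powers of elements
of $\mathcal T_f$. Put $w=\prod_fw_f$. In the $F$-module $Z/Z_y$, written
additively, we have $z_{ff'}=z_f+f\cdot z_{f'}$. Summing over $f'$ and dividing
by $m$ gives $w=z_f+f\cdot w$. This says that $fwy=wy$ for all $f$.

It remains to see that $wy\in W$. If $v$ lies in the support of some
$t\in\mathcal T$, then $Z$ translates the line $L_v(t)$, and $\pi_vwy$ is the
mean of the points $\pi_vfy$ on this line. Otherwise $\pi_vwy=\pi_vy$. In both
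cases $\pi_vwy\in\pi_vW$, and Lemma~\ref{L:coneconvex}(i) applies.
\end{proof}

\subsection{The shortening algorithm}

The algorithm does not compute the point just constructed. It searches a net of
bounded size, and Theorem~\ref{T:fixed} ensures that the search succeeds.

Let $x,x'\in X$, let $j\ge1$, and put $\ell=d(x,x')$. For each family
$(i_v)\in\{0,\dots,j\}^V$ there is a largest prefix $p$ of $x\inv x'$ such that
$|p|_v\le\lceil i_v\ell/j\rceil$ for all $v$. It is found in one pass through a
reduced word: discard a letter if it exceeds its quota, or if it is preceded in
the partial order by a discarded letter. Let $\mathrm{Net}_j(x,x')\subset[x,x']$
be the set of the resulting vertices $xp$. Every vertex $xp'$ of $[x,x']$ lies
within $N(\ell/j+1)$ of this set. Indeed, if we take the smallest quotas which
allow $p'$, then $p'$ is a prefix of $p$.

\begin{proof}[Proof of Theorem~\ref{T:finite}]
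Let $\|\rho\|$ be the largest length in $A$ of the $H$-part of an element
$\rho(f)$. Define finite sets $S_i(\rho,j)\subset X$ as follows. We start with
$S_0=\{1\}$. The set $S_{i+1}$ consists of $S_i$, the $H$-parts of the elements
$\rho(f)\theta(x)$ for $f\in F$ and $x\in S_i$, and the sets
$\mathrm{Net}_j(x,x')$ for $x,x'\in S_i$. For fixed $j$, the set $S_j(\rho,j)$
has bounded size and can be computed in time $O(\|\rho\|+1)$.

We claim that there is an integer $j$ such that, whenever $\|\rho\|\ge j$, some
$x\in S_j(\rho,j)$ satisfies
\begin{equation}\label{E:half}
\|\theta(x)\inv\rho\,\theta(x)\|\le\tfrac12\|\rho\|.
\end{equation}
If not, choose a counterexample $\rho_n$ for each $j=n$, and form $M$ with
$\lambda_n=\|\rho_n\|$. The $\rho_n$ define a homomorphism $F\to\widehat G$. Let
$W$ be the set of limits of sequences $x_n\in S_i(\rho_n,n)$, where $i$ is
arbitrary but independent of $n$. This set is non-empty and $F$-invariant. It is
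also convex. Indeed, a point between $\lim x_n$ and $\lim x_n'$ is a limit of
vertices of $[x_n,x_n']$, and these lie within $o(\lambda_n)$ of
$\mathrm{Net}_n(x_n,x_n')$. By Theorem~\ref{T:fixed}, $F$ fixes a point
$\lim x_n$ of $W$. Then $\|\theta(x_n)\inv\rho_n\theta(x_n)\|=o(\lambda_n)$ and
$x_n\in S_n(\rho_n,n)$, which is a contradiction.

Fix such a $j$, and let $\Omega$ be the finite set of homomorphisms with
$\|\rho\|<j$. As long as $\rho\notin\Omega$, find $x\in S_j(\rho,j)$
satisfying~\eqref{E:half}, append $\theta(x)$ to the output, and replace $\rho$
by its conjugate. The running times of the rounds are bounded by a geometric
series, so the total time is linear.
\end{proof}

\section{The conjugacy problem in virtually compact special groups}

Our main result can now be stated in full.

\begin{thm}\label{T:main}
Let $G$ be a virtually compact special group with a finite generating set. There
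is a multi-tape Turing machine which takes as input two lists of words
$(g_1,\dots,g_k)$ and $(g_1',\dots,g_k')$, with $k$ arbitrary, and decides whether
some $a\in G$ satisfies $ag_ia\inv=g_i'$ for all $i$. If so, it outputs a word
for such an $a$. The running time, and hence the length of the output, is
$O(n)$, where $n$ is the total length of the input.
\end{thm}

For a single element $g$, the idea is to pass to the centralizer of a power
$g^m\in H$, as is done for conjugacy separability in~\cite{MZ}. Modulo its
centre, this centralizer is acted on by $g$ with finite order. The difficulty is
that the centralizer depends on the input, whereas Theorem~\ref{T:finite}
concerns a fixed group.

\subsection{Centralizers have finitely many types}

Let $(x;R;\Lambda)$ be a frame with $x\in X_0$ and $xR\subset X$. Put
\[
C=H\cap x(R\times A_\Lambda)x\inv,\quad D=[C,C],\quad K=C_H(D),\quad
Q=N_G(D)/K,\quad Z=C\cap K.
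\]
We call $(x,\Lambda,D)$ the \emph{type} of the frame. A \emph{parabolic} subgroup
of $A$ is a conjugate of some $A_\Delta$. We shall use that every subgroup lies
in a unique smallest parabolic subgroup, and that
$N_A(A_\Delta)=A_\Delta\times A_{\Delta^\perp}$; see~\cite[Section 3]{AM}.

\begin{lemma}\label{L:type}
(i) There are only finitely many types.

(ii) There is a subgroup $B\le C$, depending only on the type, which commutes
with $K$ and maps injectively onto a finite index subgroup of $Q$. The group $Q$
is virtually compact special, and the map $N_G(D)\to Q$ is computable in linear
time.

(iii) The subgroup $Z$ is central in $C$. For fixed $m\ge1$, given the frame and
its type, one can compute in linear time a set $\mathcal L\subset C$ of bounded
size such that $C=Z^{(m)}B\mathcal L$.
\end{lemma}

\begin{proof}
(i) As $R$ is central in $R\times A_\Lambda$, the group $D$ is the commutator
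subgroup of the projection of $C$ to $xA_\Lambda x\inv$. This projection consists
of the elements $xwx\inv$ with $w\in A_\Lambda$ and $xw\in HxR$. The set $HxR$ is
a union of some of the $\kappa$ orbits in $X$, so there are finitely many
possibilities.

(ii) Let $yA_\Delta y\inv$ be the smallest parabolic subgroup containing $D$. It
lies in $xA_\Lambda x\inv$, so $B=P(y,\Delta)$ lies in $P(x,\Lambda)\le C$. By
uniqueness,
\begin{equation}\label{E:norm}
C\le N_A(D)\le y(A_\Delta\times A_{\Delta^\perp})y\inv.
\end{equation}
We claim that $K=P(y,\Delta^\perp)$. If not, some $s\ne1$ in $yA_\Delta y\inv$
centralizes $D$. After conjugating, we may assume for the proof of the claim that
$y=1$ and that $s$ is cyclically reduced. Let $r$ be the root of a non-split
factor of $s$. Since $D\le C_{A_\Delta}(s)$ and $\Delta$ is minimal,
$A_{\supp r}$ is a direct factor of $A_\Delta$, and $D$ projects in this factor
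onto a non-trivial subgroup of $\<r\>$. The projection of $C$ normalises this
subgroup. So it centralizes $r$, and hence lies in $\<r\>$. But then its
commutator subgroup, which is the projection of $D$, is trivial. This
contradiction proves the claim.

Now $B\times K\le N_H(D)$. By~\eqref{E:norm} and Lemma~\ref{L:convex}(ii),
$B\times K$ has finite index in $N_H(D)$, and hence in $N_G(D)$. The same lemma
shows that $y\inv By$ is convex. To compute the image of an element of $N_G(D)$
in $Q$, find its coset modulo $B\times K$ by trying all representatives. Then
extract its $B$-component, by conjugating by $y$ and deleting the letters of
$\Delta^\perp$, and rewrite this component in the generators of $B$.

(iii) By~\eqref{E:norm}, $[Z,C]$ lies in $yA_{\Delta^\perp}y\inv$. It also lies
in $D\le yA_\Delta y\inv$, so it is trivial. The group $xR^{(\kappa!)}x\inv$ is
central in $C$, so it lies in $Z$. Put $P=P(x,\Lambda)$. For $a\in C$, apply
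Lemma~\ref{L:convex}(iv) to the vertex $ax$, with $j=m\kappa!$. This shows that
$a\in Z^{(m)}P\ell$, where $\ell=xr_1^{e_1}\cdots r_l^{e_l}wx\inv\in C$ with
bounded $e_i$ and $w$. Finally, $P\cap K\le Z$ is finitely generated and abelian,
so by (ii) the subgroup $(P\cap K)^{(m)}B$ has finite index in $P$. Its coset
representatives depend only on the type and on $m$. Their products with the
possible elements $\ell$ form the set $\mathcal L$.
\end{proof}

\subsection{The linear-time solution}

\begin{prop}\label{P:bounded}
Fix $k$. Given two lists of $k$ elements of $G$ which are conjugate by an element
of $H$, one can find a conjugator in $H$ in linear time.
\end{prop}

\begin{proof}
Regard the lists as homomorphisms $\rho,\rho'$ from the free group $\Phi$ of rank
$k$ to $G$. They induce the same map to $G/H$. Let $\Phi_0$ be its kernel, and
put $F=\Phi/\Phi_0$ and $m=\#F$. There are finitely many possibilities for
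$\Phi_0$. For each of them we fix generators of $\Phi_0$ and lifts
$\tilde f\in\Phi$ of the elements $f\in F$. Put $g_f=\rho(\tilde f)$ and
$g'_f=\rho'(\tilde f)$. We shall conjugate $\rho$ and $\rho'$ a bounded number of
times by elements of $H$, keeping the same notation, until they agree.

\emph{Step 1.} By Proposition~\ref{P:H} we can arrange that $\rho=\rho'$ on
$\Phi_0$. Compute a frame $(x;R;\Lambda)$ for $C_A(\rho(\Phi_0))$ with
$xR\subset X$. After conjugating both maps by $\theta(x)\inv$, we have
$x\in X_0$. Guess the type of the frame. The group $C$ of Lemma~\ref{L:type} is
now $C_H(\rho(\Phi_0))$, so $\rho$ and $\rho'$ are conjugate by an element of
$C$. Their images normalise $C$, and therefore also $D$, $K$ and $Z$. Moreover
$\rho(\Phi_0)\le K$. All further conjugations are by elements of $C$, so they do
not affect these facts.

\emph{Step 2.} Guess the appropriate element of $\mathcal L$ and conjugate
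$\rho$ by it. Now $\rho$ and $\rho'$ are conjugate by an element of $Z^{(m)}B$.

\emph{Step 3.} The maps $\rho$ and $\rho'$ induce homomorphisms $F\to Q$. Apply
Theorem~\ref{T:finite} to the group $Q$, which is one of finitely many. Since $B$
has finite index in $Q$, we can conjugate $\rho$ and $\rho'$ by elements of $B$ so
that both induced homomorphisms lie in a fixed finite set. They are conjugate by
an element of $B$, and we can choose such an element in advance for each pair in
the finite set. So we may assume that they are equal.

We now have $g_f=u_fn_f$ with $u_f\in K$, where the family $(n_f)$ belongs to a
fixed finite set. Moreover $\rho'$ is the conjugate of $\rho$ by an element
$z\beta$ with $z\in Z^{(m)}$ and $\beta\in E$. Here $E$ is the subgroup of those
elements of $B$ whose images in $Q$ commute with the images of all the $n_f$.

\emph{Step 4.} For $\eta\in E$ put $\delta_f(\eta)=\eta g_f\eta\inv g_f\inv$.
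This element lies in $C\cap K=Z$. As $Z$ is central in $C$, the map
$\delta_f\colon E\to Z$ is a homomorphism. Since $B$ commutes with $K$, the
common kernel $E_0$ of the $\delta_f$ is the centralizer in $E$ of the $n_f$.
Thus $E$ and $E_0$ depend only on the type and on $(n_f)$. The group $E/E_0$
embeds in a finite direct power of $Z$, so it is finitely generated and abelian.
Hence $E_0E^{(m)}$ has finite index in $E$, and we can fix coset representatives
in advance. Guess the representative $\beta_1$ of the coset of $\beta$, and
conjugate $\rho$ by it. Since $\delta_f(\beta)\equiv\delta_f(\beta_1)$ modulo
$Z^{(m)}$, and $z\in Z^{(m)}$, we now have
\[
e_f:=g'_fg_f\inv\in Z^{(m)}\qquad\text{for all }f\in F.
\]

\emph{Step 5.} We finish with the usual averaging of a cocycle. Because
$\rho=\rho'$ on $\Phi_0$, the element $e_f$ does not depend on the choice of
lift. Hence $e_{ff'}=e_f\cdot g_fe_{f'}g_f\inv$. The product $w=\prod_{f'}e_{f'}$
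therefore satisfies $w=e_f^m\cdot g_fwg_f\inv$. It has an $m$th root $a\in Z$,
which we compute in linear time as in Section~\ref{SS:words}. As $Z$ is
torsion-free and abelian, $a=e_f\cdot g_fag_f\inv$. In other words
$ag_fa\inv=g_f'$ for all $f$. Since $a$ also centralizes $\rho(\Phi_0)$, it
conjugates $\rho$ to $\rho'$.
\end{proof}

This already proves Theorem~\ref{T:main} for $k=1$, after trying each coset of
$H$. For long lists, we must avoid applying a long conjugator to many short
entries.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By conjugating the second list by each element of the transversal in turn, we
reduce to the search for a conjugator in $H$. Define the \emph{size} of the $i$th
entry as one plus the sum of the lengths of the words $g_i$ and $g_i'$.

Let $S$ be a sublist of $(g_1,\dots,g_k)$. Say that $g$ \emph{depends} on $S$ if
$g=wh$, where $w\in\<S\>$ and $h\in H$ centralizes $C_A(\<S\>\cap H)$. In that
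case $g$ commutes with $C_H(S)$. If $S$ has a bounded number of entries, this
condition can be tested in linear time. Indeed, we may take any word $w$ of
bounded length in $S$ with the right image in $G/H$, and
Proposition~\ref{P:lists} gives generators of the centralizer.

If $g$ does not depend on $S$, then adding $g$ to $S$ either enlarges the image
of $\<S\>$ in $G/H$, or makes $C_A(\<S\>\cap H)$ smaller. This can happen only a
bounded number of times. For $A$ is linear~\cite{HsW}, and a strictly decreasing
chain of centralizers gives a strictly decreasing chain of commutants in a matrix
algebra.

Put $S_0=\emptyset$ and $\ell_0=0$. Given $S_j$ and $\ell_j$, pass through the
input and test every entry of size at least $\ell_j$ for dependence on $S_j$. If
some of them are independent, add one of smallest size $\ell_{j+1}$ to obtain
$S_{j+1}$. Otherwise put $\ell_{j+1}=\infty$ and stop. The entries of $S_j$ have
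size at most $\ell_j$. So each test takes time linear in the size of the entry
tested, and each pass takes time $O(n)$. The number of passes is bounded.

For each $j$, use Proposition~\ref{P:bounded} to find $a_j\in H$, of length
$O(\ell_j)$, which conjugates $S_j$ to the corresponding sublist of
$(g_1',\dots,g_k')$. Check that $a_jg_ia_j\inv=g_i'$ for all entries whose size
lies in $[\ell_j,\ell_{j+1})$. This again takes time $O(n)$. These entries depend
on $S_j$, so any two conjugators for $S_j$ in $H$ have the same effect on them.
Hence, if the lists are conjugate by an element of $H$, all the $a_j$ exist and
all checks succeed. Conversely, if all checks succeed, then the last $a_j$ is a
conjugator for every one of the sublists, and so for the whole list.
\end{proof}

\begin{cor}
Let $G$ be virtually compact special.

(i) Any two conjugate elements $g,g'\in G$, of finite or infinite order, have a
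conjugator of length $O(|g|+|g'|)$.

(ii) If an automorphism $\varphi$ has finite order in $\mathrm{Out}(G)$, then one
can decide in linear time, given $g$ and $g'$, whether $g'=ag\varphi(a)\inv$ for
some $a\in G$.
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), the group $G\rtimes_\varphi\<t\>$ contains
$G\times\Z$ with finite index, so it is virtually compact special. It equals
$G\<gt\>$. Hence $gt$ and $g't$ are conjugate in it if and only if they are
conjugate by an element of $G$, and this is the stated condition.
\end{proof}

To summarise, the algorithm of Theorem~\ref{T:main} runs as follows, for each
coset of $H$ and each of the boundedly many guesses.

(1) Select sublists of bounded length which control the centralizers, and carry
out (2)--(4) for each of them.

(2) Make the two sublists agree on $\Phi_0$, and compute the centralizer $C$.

(3) Shorten the induced finite subgroups of $Q$ by repeated halving.

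(4) Correct by a guessed element of $B$, and extract one $m$th root in $Z$.

(5) Check the resulting conjugators on the remaining entries, and answer ``YES''
if all checks succeed. If they fail for every coset and every guess, answer
``NO''.

The integer $j$ in the proof of Theorem~\ref{T:finite} was obtained from an
ultralimit. Thus we have proved that the machine exists for each group $G$, but
we give no estimate for the constant in its running time.

\end{document}
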